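\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Fact}{Fact}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\LG}{{\check G}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Zet}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\bu}{\bullet}
\newcommand{\mon}{{\mathfrak M}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
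\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Tensor categories attached to cells]
{Tensor categories attached to cells in affine Weyl groups: a proof by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezrukavnikov proved that the truncated convolution category attached to the
canonical left cell in a two-sided cell of an affine Weyl group is the category of
representations of the reductive centralizer of a unipotent element in the dual group.
We give a simpler proof. The Tannakian group is identified by computing in two ways the
leading term of one quadratic form on the spherical Hecke algebra. This replaces both the
character sheaves behind the original proof and the derived equivalences behind the later
one. The same computation reproves that two-sided cells are in bijection with
unipotent classes.
\end{abstract}
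\maketitle

\section{Introduction}

Let $G$ be a split simple group, $\LG$ its Langlands dual over $k=\overline{\Q}_l$, and
$W\supset W_f$ its extended affine and finite Weyl groups. Write $W^f$ for the set of
elements that are shortest in their $W_f$-double cosets. For a two-sided cell $c$,
Lusztig \cite{L5} defined a semisimple monoidal category $A_c^f$ of perverse sheaves, with simple
objects $L_w$, $w\in c\cap W^f$. He conjectured that it is the category of representations of the
reductive centralizer of the unipotent element $N_c\in\LG$ attached to $c$ in \cite{L4}.

Bezrukavnikov \cite{B1} derived this from three theorems. First, Gaitsgory's central
sheaves attach to each Duflo involution $d\in c$ a tensor category $\A_d\cong\Rep(H_d)$, where
$H_d\subset\LG$ centralizes a unipotent element $N_d$. Second, $N_d$ is conjugate to $N_c$.
Third, if $d\in W^f$, then $\A_d$ has the same simple objects as $A^f_c$, and $H_d$ contains a
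maximal reductive subgroup of $Z_\LG(N_d)$. We prove all three, as Theorems \ref{T1}--\ref{T3}.

The difficulty lies in the third theorem, which bounds $H_d$ from below. Two approaches
to this bound are known to us. The one in \cite{B1} imports from \cite[\S9]{L4} a description of the
Grothendieck algebra of $A_c^f$ by class functions on the centralizer, which rests on the theory
of character sheaves. It then shows that a homomorphism of reductive groups inducing an isomorphism on
class functions is an isomorphism. The one in \cite{B2} uses the derived equivalence of
\cite{AB} and coherent sheaves on the nilpotent cone. It also gives the equality
$H_d=Z_\LG(N_d)$ for $d\in W^f$, which was only announced in \cite{B1} and which we do not prove.

Our argument is a computation with characters. Take an element of the spherical Hecke algebra,
and form the sum of the squares of its coefficients. To leading order in the parameter $v$, this
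equals a sum over cells of squared norms of virtual characters of the groups $H_d$ (Lemmas \ref{restr} and
\ref{lead}). It also equals a sum over unipotent classes of squared norms of virtual characters of the
centralizers (Proposition \ref{cone}). One class can be isolated at a time (Lemma
\ref{separate}). It follows that restriction from the reductive centralizer to a Levi subgroup of $H_d$
preserves norms, so the two groups coincide.

The inputs are central sheaves, Gabber's theorem on the monodromy filtration, the basic
properties of cells, the Kato--Lusztig formula, and classical facts on nilpotent orbits.
No statement of \cite{B1} is assumed. The paper \cite{L4} enters only in Theorem \ref{T2}, whose
statement refers to the element $N_c$ defined there.

What is new is the proof of Theorem \ref{T3}. Our proofs of Theorems \ref{T1} and \ref{T2} are
condensed versions of Bezrukavnikov's. In particular, the simple quotient of the regular
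representation (see also \cite{BRR}), the arguments of \S\ref{trunc}, and the use of
Gabber's theorem are due to him. We shorten this part by not constructing a monoidal category for
the whole cell. The decomposition by local cohomology in Proposition \ref{cone} is an
elementary instance of the method of Kazhdan and Okounkov \cite{KO}. The first step of Lemma
\ref{lead} is Lusztig's observation \cite{L2} that his homomorphism from the Hecke algebra to the
asymptotic algebra is triangular modulo $v$. Ostrik \cite{O} related $W^f$ to the $K$-theory of the nilpotent cone.
The asymptotic algebra is related to harmonic analysis in \cite{BK,Da}, with the results of
\cite{L4} taken as input.

\section{Preliminaries on tensor categories and unipotent classes}

This section concerns only the group $\LG$.

\subsection{Recovering a subgroup}
Let $\A$ be a $k$-linear abelian category with objects of finite length and finite dimensional
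Hom spaces. Let $\bu$ be a bilinear product on $\A$, exact in each variable, with an associativity
constraint. No unit is assumed. Let $\Theta:\Rep(\LG)\to\A$ be a linear functor with natural
isomorphisms $\Theta(V)\bu\Theta(V')\cong\Theta(V\otimes V')$ compatible with associativity. For
subobjects $Y\subset\Theta(V)$ and $Y'\subset\Theta(V')$ we view $Y\bu Y'$ as a subobject of
$\Theta(V\otimes V')$.

\begin{Prop}\label{tann}
Suppose that $L=\Theta(k)$ is simple, that each object of $\A$ is a subquotient of some
$\Theta(V)$, and that for all $V$, $V'$ and $Y\subset\Theta(V')$:

i) $L\bu Y=Y=Y\bu L$;

ii) the flip $\Theta(V'\otimes V)\to\Theta(V\otimes V')$ takes $Y\bu\Theta(V)$ onto
$\Theta(V)\bu Y$.

\noindent Then $\A$ is monoidal with unit $L$, and there are a closed subgroup $H\subset\LG$ and a
monoidal equivalence $\A\cong\Rep(H)$ under which $\Theta\cong\Res^\LG_H$ as monoidal functors.
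\end{Prop}

\begin{proof}
Let $\LG$ act on $\OO(\LG)$ by left translation. The ind-object $A=\Theta(\OO(\LG))$ contains $L$ and
has an associative multiplication. For any subobject $Y\subset A$ we have $LY=Y=YL$ by (i), and
$AY=YA$ by (ii) and the commutativity of $\OO(\LG)$. A right ideal is therefore proper exactly when it does not
contain $L$. By Zorn's lemma there is a maximal right ideal $I$, and $AI=IA=I$.

The right $A$-module $Q=A/I$ is simple and generated by $L$. So the division algebra $\End_A(Q)$ embeds in
$\Hom(L,Q)$, which has at most countable dimension. Since $k$ is uncountable and algebraically closed,
$\End_A(Q)=k$.

Write $\underline V$ for the vector space underlying $V$. Sending a function $f:\LG\to V$ to
$g\mapsto g^{-1}f(g)$ gives an isomorphism
$V\otimes\OO(\LG)\cong\underline V\otimes\OO(\LG)$ of equivariant $\OO(\LG)$-modules. Apply $\Theta$
and then $M\mapsto M/MI$. As $AI=I$, we obtain isomorphisms of right $A$-modules
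\begin{equation}\label{triv}
\Theta(V)\bu Q\cong\underline V\otimes Q,
\end{equation}
natural in $V$ and compatible with tensor products. Hence, for any $X\in\A$, the module $X\bu Q$ is a
subquotient of a finite multiple of $Q$. So
$$X\bu Q=\omega(X)\otimes Q,\qquad\text{where }\omega(X)=\Hom_A(Q,X\bu Q).$$
The functor $\omega$ is exact. It is faithful, because $X\bu Q\supset X\bu L\cong X$ by (i). Computing
$X\bu X'\bu Q$ gives isomorphisms $\omega(X\bu X')\cong\omega(X)\otimes\omega(X')$ compatible with
associativity. By \eqref{triv}, $\omega\Theta$ is the forgetful functor with its usual tensor structure.

By Tannakian reconstruction \cite[\S2]{DM}, an exact faithful functor to finite dimensional vector spaces
identifies $\A$ with the finite dimensional comodules over its coalgebra $B$ of matrix coefficients.
The product $\bu$ corresponds to a multiplication on $B$, and $\Theta$ to a multiplicative map of
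coalgebras $\OO(\LG)\to B$. This map is onto, since the matrix coefficients of a subquotient of
$\Theta(V)$ are among those of $\Theta(V)$. Thus $B=\OO(H)$ for a closed submonoid scheme $H\subset\LG$.
It is a subgroup: for a point $g$ of $H$ over a finitely generated $k$-algebra, the chain of closed
subschemes $g^nH$ stabilizes, so $gH=H$.
\end{proof}

\subsection{Graded restriction}\label{graded}
Consider a $\Q(v)$-vector space with a given basis, and expand coordinates at $v=0$. A nonzero
vector is $x=v^nx_0+v^{n+1}x_1+\cdots$ with $x_0\neq0$, and $v^nx_0$ is its \emph{leading term}. We write
$x\sim y$ if the leading terms agree or both vectors vanish, and $x\equiv y$ if $x-y=O(v)$.
Let $\|x\|^2\in\Q(v)$ be the sum of the squares of the coordinates, so that
$\|x\|^2\sim v^{2n}\|x_0\|^2$.

For a reductive group $F$, let $\R(F)$ be its representation ring. Put $\R_v(F)=\R(F)\otimes\Q(v)$,
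with the basis of irreducible representations and the $\Q(v)$-linear involution $*$ given by duality.
If $\langle x\rangle_F$ denotes the coefficient of the trivial representation, then
$\|x\|^2=\langle xx^*\rangle_F$. For a representation $E$ we have $\|E\|^2=\dim\End_F(E)$.

Fix a maximal torus $T\subset\LG$, of dimension $r$, and a system of positive roots. We use the
Jacobson--Morozov theory as in \cite[Ch.~3]{CM}. Choose a set $\U$ of representatives of the finitely many
unipotent classes. For $N\in\U$ choose a homomorphism $SL_2\to\LG$ sending the standard unipotent matrix to
$N$. We arrange that its restriction $h_N$ to the diagonal torus is a dominant cocharacter of $T$. The
$h_N$ are then pairwise distinct. The centralizer $F_N$ of the image of $SL_2$ is a Levi subgroup of
$Z_\LG(N)$, and $h_N$ has positive weights on the Lie algebra $\fu$ of the unipotent radical. Put
$$b(N)=\tfrac12(\dim Z_\LG(N)-r).$$
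Let $V=\bigoplus V_i$ be the grading of a representation by $h_N$. Define a $\Q(v)$-algebra homomorphism
$$\rho_N:\R_v(\LG)\to\R_v(F_N),\qquad \rho_N(V)=\sum_iv^i[V_i].$$
The $SL_2$-action gives $V_i\cong V_{-i}$ as $F_N$-modules. In particular
$\rho_N(z^*)=\rho_N(z)^*$.

\begin{Lem}\label{separate}
Given $N\in\U$, $E\in\Rep(\LG)$ and $n>0$, there is $z\in\R_v(\LG)$ such that
$\rho_N(z)\equiv[E|_{F_N}]$, and $\rho_{N'}(z)=O(v^n)$ for all $N'\ne N$ in $\U$.
\end{Lem}

\begin{proof}
Let $h=h_N$, and let $M\supset F_N$ be the Levi subgroup of $\LG$ centralizing $h$. Write $V(\lambda)$ and
$V_M(\lambda)$ for the irreducible modules of highest weight $\lambda$ over $\LG$ and $M$. The top graded piece of
$V(\lambda)$ is $V_M(\lambda)$. Since $V_i\cong V_{-i}$, we get
\begin{equation}\label{top}
\rho_N\bigl(v^{\langle\lambda,h\rangle}V(\lambda)\bigr)\equiv[V_M(\lambda)|_{F_N}].
\end{equation}

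Let $\g=\operatorname{Lie}\LG$. The character $\kappa=\prod_i(\det\g_i)^i$ of $M$ is trivial on $F_N$,
because $\g_i\cong\g_{-i}$. As a weight it satisfies $\langle\kappa,y\rangle=(h,y)$, where
$(x,y)=\sum_\alpha\langle\alpha,x\rangle\langle\alpha,y\rangle$ is the Killing form on cocharacters. So
$\kappa$ is dominant, and positive on the simple coroots outside $M$. For any irreducible constituent
$V_M(\mu)$ of $E|_M$ we may thus apply \eqref{top} to $\lambda=\mu+j\kappa$ with $j$ large. Summing over the
constituents gives $z_0$ with $\rho_N(z_0)\equiv[E|_{F_N}]$.

Next put $p_N=v^{(h,h)}V(\kappa)$. By \eqref{top}, $\rho_N(p_N)\equiv1$. If $N'\neq N$ and
$|h_{N'}|\le|h|$, then $(h,h_{N'})<(h,h)$, so \eqref{top} for $N'$ gives $\rho_{N'}(p_N)\equiv0$.
By descending induction on $|h_N|$, define
$$\epsilon_N=p_N\prod_{|h_{N'}|>|h_N|}(1-\epsilon_{N'})^j,$$
where $j$ exceeds the orders of the poles of all $\rho_{N'}(p_N)$. Then
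$\rho_{N'}(\epsilon_N)\equiv\delta_{N,N'}$ for all $N'$. Take for $z$ the product of $z_0$ and a high power of
$\epsilon_N$.
\end{proof}

\subsection{Functions on the nilpotent cone}
Let $\N\subset\g$ be the nilpotent cone. Kostant \cite{Ko} proved that
$\OO(\g)\cong\OO(\N)\otimes k[f_1,\dots,f_r]$ as a graded module over $\LG$ and over the ring of invariants
$k[f_1,\dots,f_r]$, and that $\OO(\N)$ has finite multiplicities. The $f_j$ cut out $\N$, and their degrees
$d_j$ satisfy $\sum2d_j=\dim\g+r$. Define a linear form $m:\R_v(\LG)\to\Q(v)$ by
$$m(V)=\sum_iv^{-2i}\dim\bigl(V\otimes\OO(\N)_i\bigr)^\LG,$$
where $\OO(\N)_i$ consists of the functions of degree $i$.

\begin{Prop}\label{cone}
For $z\in\R_v(\LG)$ we have
$\displaystyle m(zz^*)\sim\sum_{N\in\U}v^{2b(N)}\|\rho_N(z)\|^2$.
\end{Prop}

\begin{proof}
Let $t\in\Gm$ act on $\g$ by $t^2$, and record the weight $i$ of $\Gm$ by $v^i$. Fix $V\in\Rep(\LG)$.
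For a locally closed union of orbits $Y\subset\N$, let $\chi_Y$ be the graded Euler characteristic of
$$\bigl(V\otimes H^*_Y(\g,\OO_\g)\bigr)^\LG,$$
where $H^*_Y$ is local cohomology. By Kostant's theorem, $H^*_\N(\g,\OO_\g)$ lies in degree $r$ and equals
$\OO(\N)\otimes(f_1\cdots f_r)^{-1}k[f_1^{-1},\dots,f_r^{-1}]$. Therefore
\begin{equation}\label{whole}
\chi_\N=v^{\dim\g+r}\,m(V)\prod_j(1-v^{2d_j})^{-1}.
\end{equation}

Now let $Y$ be the orbit of $x=\log N$, and $S=\g/[\g,x]$ its normal space at $x$. The stabilizer of $x$ in
$\LG\times\Gm$ is $Z_\LG(N)\rtimes\Gm$, with $\Gm$ embedded by $t\mapsto(h_N(t)^{-1},t)$. This $\Gm$
has positive weights on $\fu^*$. Each irreducible $SL_2$-summand of $\g$, of dimension $n$ say, contributes to $S$ a line of
weight $n+1$. So the weights on $S$ are positive too, and $\det S$ has weight
$\dim\g+\dim Z_\LG(N)$. The group $F_N$ acts trivially on $\det S$, since it preserves a volume form on
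$\g$ and a symplectic form on $[\g,x]$.

As $Y$ is smooth, there is just one local cohomology sheaf along $Y$, in degree $\dim Z_\LG(N)=r+2b(N)$.
This has the parity of $r$, because nilpotent orbits have even dimension. The filtration of this sheaf by order
of pole has as quotients the equivariant bundles on $Y$ with fibers $S_j=\Sym^jS\otimes\det S$, $j\geq0$.
After tensoring with $V$, the invariant part of the cohomology of the $j$-th bundle is
$H^*(Z_\LG(N),V\otimes S_j)$. It is computed by the Lie algebra cohomology complex
$(\Lambda^*\fu^*\otimes V\otimes S_j)^{F_N}$. Only finitely many $j$ contribute to a given weight. Hence
$\chi_Y$ is a well-defined Laurent series, and
\begin{equation}\label{orbit}
\chi_Y=v^{\dim\g+r+2b(N)}\Bigl\langle\rho_N(V)\sum_{i,j}(-1)^i[\Lambda^i\fu^*][\Sym^jS]\Bigr\rangle_{F_N}.
\end{equation}
Here the classes are graded by $\Gm$, so the inner sum lies in $1+v\R(F_N)[[v]]$. In both \eqref{whole} and
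\eqref{orbit} the Euler characteristic is normalized so that degree $r$ has the sign $+$.

By the long exact sequences of local cohomology, $\chi_\N$ is the sum of the $\chi_Y$ over all orbits. So there are series
$\psi_N\in1+v\R(F_N)[[v]]$, independent of $V$, with
\begin{equation}\label{planch}
m(V)=\sum_{N\in\U}v^{2b(N)}\langle\rho_N(V)\psi_N\rangle_{F_N}.
\end{equation}
By linearity we may replace $V$ by $zz^*$. The $N$-th summand then has the same leading term as
$v^{2b(N)}\|\rho_N(z)\|^2$. These leading terms have positive coefficients, so they cannot cancel.
\end{proof}

\begin{Rem}
For the adjoint representation of $SL_2$, formula \eqref{planch} reads
$v^{-2}=(v^{-2}+1+v^2)(1-v^2)+v^4$. The two summands come from the regular class and from $N=1$.
\end{Rem}

\section{Notations and recollections}

\subsection{The Hecke algebra}
Let $\HH$ be the Hecke algebra of $W$ over $\Q(v)$, with standard basis $T_w$ and quadratic relation
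$(T_s-v)(T_s+v^{-1})=0$. Leading terms and norms in $\HH$ refer to this basis. The Kazhdan--Lusztig
basis $C_w$ satisfies $C_w\equiv T_w$; for example $C_s=T_s-v$. The automorphism $v\mapsto-v^{-1}$,
$T_w\mapsto T_w$ takes it to the other Kazhdan--Lusztig basis $C'_w$. Let $\tau(\xi)$ be the coefficient of
$T_1$ in $\xi$, and let $*$ be the linear anti-automorphism $T_w\mapsto T_{w^{-1}}$. Then
$\tau(\xi\xi^*)=\|\xi\|^2$.

Put $P=\sum_{w\in W_f}v^{2\ell(w)}$ and $e=P^{-1}\sum_{w\in W_f}v^{\ell(w)}T_w$, so that $e=e^2=e^*$.
The spherical algebra $e\HH e$ has the basis
$$\beta_w=\sum_{y\in W_fwW_f}v^{\ell(y)-\ell(w)}T_y\equiv T_w,\qquad w\in W^f.$$
We identify $\R_v(\LG)$ with the center of $\HH$ by Bernstein's isomorphism $V\mapsto z_V$. Let $w_0$ and
$n_\lambda$ be the longest elements of $W_f$ and $W_f\lambda W_f$.

\begin{Fact}[\cite{L0,Ka,He}; see also \cite{NR}]\label{sat}
a) The map $z\mapsto ze$ is an isomorphism $\R_v(\LG)\to e\HH e$. We have $z_V^*=z_{V^*}$ and
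$z_{V(\lambda)}C'_{w_0}=C'_{n_\lambda}$, and the last formula also holds with $C$ in place of $C'$.

b) $\tau(ze)=m(z)/P$.
\end{Fact}

Part (b) is the Kato--Lusztig formula for the weight $0$. Indeed, $C'_{w_0}=v^{-\ell(w_0)}Pe$. By
\cite{Ka}, $v^{\ell(w_0)}\tau(C'_{n_\lambda})$ is the $q$-analogue of the zero weight multiplicity of
$V(\lambda)$ at $q=v^{-2}$, and by \cite{He} this is $m(V(\lambda))$.

\subsection{Cells}
Write $C_xC_y=\sum_wh_{x,y,w}C_w$. Let $a$ be Lusztig's function, which is constant on two-sided cells, and
let $\D$ be the finite set of Duflo involutions. Let $J=\bigoplus_cJ_c$ be the free abelian group with basis
$t_w$, $w\in W$, decomposed according to two-sided cells. The map $C_w\mapsto t_w$ identifies the cell
bimodule $\HH_{\le c}/\HH_{<c}$ with $J_c\otimes\Q(v)$. We denote the resulting actions of $\HH$ by a dot.

\begin{Fact}[\cite{L1,L2}; for (e), \cite{LX}]\label{cells}
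a) The elements $(-v)^{a(w)}h_{x,y,w}$ lie in $\Zet[v]$. Their constant terms are the structure constants of an
associative product on $J$, for which the $J_c$ are ideals.

b) Each left cell contains exactly one $d\in\D$. We have $t_wt_d=t_w$ if $w\sim_Ld$, and $t_wt_d=0$
otherwise. The same holds for right cells and $t_dt_w$.

c) If $y\le_Lw$ and $y,w$ lie in one two-sided cell, then $y\sim_Lw$; likewise on the right.

d) $\xi\cdot(xy)=(\xi\cdot x)y$ and $(xy)\cdot\xi=x(y\cdot\xi)$ for $\xi\in\HH$ and $x,y\in J_c$.

e) Each two-sided cell $c$ contains exactly one element $d_c$ of $\D\cap W^f$.
\end{Fact}

If $z$ is central and $d\in\D$, then $zC_d=C_dz$. So (c) shows that
\begin{equation}\label{supp}
z\cdot t_d\ \text{ is a combination of the $t_w$ with $w\sim_Ld$ and $w\sim_Rd$.}
\end{equation}
Such a $w$ has the same left and right descents as $d$. Hence it lies in $W^f$ if and only if $d$ does.

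\subsection{Central sheaves}
Let $(D^I,*)$ be the Iwahori equivariant derived category of the affine flag variety of $G$ over
$\overline{\mathbb F}_q$, with convolution. Let $\PP$ be its perverse heart, with simple objects $L_w$,
$w\in W$. From now on $H^j$ denotes perverse cohomology.

\begin{Fact}[\cite{G1,G2}; see also \cite{AR}]\label{central}
There is a monoidal functor $Z:\Rep(\LG)\to D^I$, with values in $\PP$, with the following properties.

a) Convolution with $Z(V)$ is $t$-exact, and $Z(V(\lambda))*L_{w_0}\cong L_{n_\lambda}$.

b) There are isomorphisms $\sigma_{V,X}:Z(V)*X\cong X*Z(V)$, natural and compatible with products in each
variable. For $X=Z(V')$ this isomorphism is induced by the flip of $V\otimes V'$.

c) $Z$ has a unipotent tensor automorphism $\mon$ commuting with $\sigma$. The sheaf $Z(V)*L_w$ is the
sheaf of nearby cycles of a pure perverse sheaf, and its monodromy is $\mon_V*1$.
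\end{Fact}

Give $L_w$ weight $0$. For a mixed complex $X$ put
$$\ch X=\sum_{i,j,w}(-1)^jv^{-i}\,[\gr^{\rm wt}_iH^jX:L_w]\,C_w.$$
This standard map takes convolution to multiplication. The sheaf $Z(V)$ has a mixed structure with
$\ch Z(V)=z_V$ \cite[1.2]{G1}; the normalizations are matched by Facts \ref{sat}(a) and \ref{central}(a). Gabber's
theorem \cite[5.1.2]{BB} says that the weight and monodromy filtrations coincide on the nearby cycles of a pure perverse sheaf. Consequently
\begin{equation}\label{gabber}
z_VC_w=\sum_{i,y}v^{-i}\,[\gr_i(Z(V)*L_w):L_y]\,C_y,
\end{equation}
where $\gr$ refers to the monodromy filtration of $\log\mon_V*1$, centered at $0$.

\section{Truncated convolution categories}\label{trunc}

Fix a two-sided cell $c$, and put $a=a(c)$. Let $\PP_{\le c}$ and $\PP_{<c}$ be the Serre subcategories of $\PP$
generated by the $L_w$ with $w$ in a cell $\le c$, respectively $<c$. Let $\PP_c$ be their quotient. Its Grothendieck
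group is $J_c$, with $[L_w]=t_w$. Following \cite{L5}, define
$$X\bu Y=H^a(X*Y)\bmod\PP_{<c}.$$
By purity, $h_{x,y,w}=\sum_j(-v)^{-j}[H^j(L_x*L_y):L_w]$. So Fact \ref{cells}(a) gives
$[L_x\bu L_y]=t_xt_y$, and shows that $H^j(X*Y)$ vanishes in $\PP_c$ for $j>a$. It follows that $\bu$ is right
exact in each variable. It inherits an associativity constraint from convolution, both triple products being
the top cohomology $H^{2a}$ of the triple convolution. (To fix signs, place all objects in degree $-a$; then $\bu$ is
convolution followed by truncation.) The exact functors $Z(V)*(-)$ and the isomorphisms $\sigma$ descend to $\PP_c$.

Fix $d\in\D\cap c$. Put $L=L_d$ and $\Theta_d(V)=Z(V)*L\in\PP_c$. Let $\A_d\subset\PP_c$ be the full
subcategory of subquotients of the objects $\Theta_d(V)$.

Since $t_d^2=t_d$, we can choose an isomorphism $L\bu L\cong L$. It turns the associativity constraint of
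$L\bu L\bu L$ into a nonzero scalar $\alpha$. The pentagon axiom gives $\alpha^3=\alpha^2$, so $\alpha=1$. Together with
$\sigma$, our choice therefore yields isomorphisms
\begin{equation}\label{mult}
\Theta_d(V)\bu\Theta_d(V')\cong Z(V)*Z(V')*(L\bu L)\cong\Theta_d(V\otimes V')
\end{equation}
compatible with associativity. They are also compatible with the automorphism $\mon_d=\mon*1$ of $\Theta_d$.

\begin{Lem}\label{hyp}
The product $\bu$ preserves $\A_d$ and is exact on it in each variable. The functor $\Theta_d$ satisfies the
hypotheses of Proposition \ref{tann}.
\end{Lem}

\begin{proof}
For $X,Y\in\PP_c$ put $\delta(X,Y)=[X][Y]-[X\bu Y]\in J_c$. If $X'\subset X$, right exactness gives
$$\delta(X,Y)=\delta(X',Y)+\delta(X/X',Y)+[\ker(X'\bu Y\to X\bu Y)],$$
and there is a similar formula in the second variable. As $\delta$ vanishes on pairs of simple objects, its
coefficients are always nonnegative. So vanishing of $\delta$ passes to subquotients, and forces the kernels to vanish.
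Now $[\Theta_d(V)]$ is the value of $z_V\cdot t_d$ at $v=1$, and Fact \ref{cells}(d) gives
$(z_V\cdot t_d)(z_{V'}\cdot t_d)=z_{V\otimes V'}\cdot t_d$. By \eqref{mult},
$\delta(\Theta_d(V),\Theta_d(V'))=0$. This proves exactness, and then \eqref{mult} shows that $\bu$ preserves $\A_d$.

By \eqref{supp} and Fact \ref{cells}(b), the exact functor $L\bu(-)$ kills no nonzero object of $\A_d$. So the map
$Y\mapsto L\bu Y$ on subobjects of $\Theta_d(V')$ is injective. It is idempotent by associativity, hence it is the
identity. The same applies to $Y\bu L$, which proves (i).

Under $\Theta_d(V\otimes V')=Z(V)*\Theta_d(V')$, the subobject $\Theta_d(V)\bu Y$ is $Z(V)*(L\bu Y)$. On the other hand,
$\sigma$ gives $X\bu\Theta_d(V)\cong Z(V)*(X\bu L)$ naturally in $X$, and for $X=\Theta_d(V')$ this is the flip, by
Fact \ref{central}(b). Thus the flip takes $Y\bu\Theta_d(V)$ to $Z(V)*(Y\bu L)$, and (ii) follows from (i).
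\end{proof}

\section{Main result}

\begin{Thm}\label{T1}
For each $d\in\D$ there are a closed subgroup $H_d\subset\LG$, a unipotent element $N_d\in\LG$ centralizing
$H_d$, and a monoidal equivalence $\A_d\cong\Rep(H_d)$, together with a monoidal isomorphism
$\Theta_d\cong\Res^\LG_{H_d}$ that takes $\mon_d$ to the action of $N_d$. These properties determine $(H_d,N_d)$ up to
simultaneous conjugation.
\end{Thm}

\begin{proof}
Lemma \ref{hyp} and Proposition \ref{tann} provide $H_d$, the equivalence and the isomorphism. Then $\mon_d$ gives a
unipotent tensor automorphism of the forgetful functor of $\Rep(\LG)$, that is, a unipotent element $N_d$. It acts on each
representation by a map of $H_d$-modules, so it centralizes $H_d$.

A second set of such data gives a second monoidal functor from $\Rep(H_d)$ to vector spaces. This functor respects the symmetry
on representations of $\LG$, hence on their subquotients, so it is a fiber functor. As $k$ is algebraically closed, the
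two fiber functors are isomorphic \cite[\S3]{DM}. On $\Rep(\LG)$ such an isomorphism is an element of $\LG$, and this element
conjugates one pair into the other.
\end{proof}

Choose a Levi subgroup $F_d\subset H_d$. Any reductive subgroup of $Z_\LG(N)$ is conjugate in $Z_\LG(N)$ to a subgroup
of $F_N$. So we may and do assume that
$$N_d\in\U,\qquad F_d\subset F_{N_d}.$$
Theorem \ref{T1} identifies $\R(F_d)$, the Grothendieck ring of $\A_d$, with a subring of $J_c$. Distinct irreducible
representations become distinct basis elements $t_w$, so this inclusion preserves norms.

\begin{Lem}\label{restr}
For $z\in\R_v(\LG)$ we have $z\cdot t_d=\rho_{N_d}(z)|_{F_d}$.
\end{Lem}

\begin{proof}
Exact functors preserve monodromy filtrations. For the monodromy filtration of $\log N_d$ on $V$ we have
$\gr_iV\cong V_{-i}$ as $F_d$-modules. Now reduce \eqref{gabber}, with $w=d$, modulo $\HH_{<c}$.
\end{proof}

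Lusztig's unipotent element $N_c\in\U$ is characterized by central characters, as follows.

\begin{Fact}[{\cite[4.2, 4.8]{L4}}]\label{defN}
Every simple $J_c\otimes k$-module $E$ is finite dimensional. There is a semisimple $s\in F_{N_c}$ such that, for all $V$, the
element $\sum_{d\in\D\cap c}z_V\cdot t_d$ acts on $E[v,v^{-1}]$ by the scalar $\tr(s\,h_{N_c}(v),V)$.
\end{Fact}

\begin{Thm}\label{T2}
For every $d\in\D\cap c$, the element $N_d$ is conjugate to $N_c$.
\end{Thm}

\begin{proof}
Let $E$ be a simple quotient of $(J_c\otimes k)t_d$, so that $t_dE\ne0$. The commutative ring $\R(F_d)$ has an eigenvector in
$t_dE$. Its eigenvalue is the trace at some semisimple $s'\in F_d$. Applying Lemma \ref{restr} and Fact \ref{defN} to this
vector gives
$$\tr(s'h_{N_d}(v),V)=\tr(s\,h_{N_c}(v),V)\qquad\text{for all }V.$$
Conjugating within the centralizers of the two cocharacters, we may assume $s,s'\in T$. Then $s'h_{N_d}(v)$ and
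$s\,h_{N_c}(v)$ are $W_f$-conjugate in $T(k(v))$. Taking valuations shows that the dominant cocharacters $h_{N_d}$ and
$h_{N_c}$ are $W_f$-conjugate, hence equal.
\end{proof}

\subsection{The canonical involutions}
We turn to the involutions $d_c\in W^f$, and abbreviate $N(c)=N_{d_c}$ and $F(c)=F_{d_c}$. Neither Fact
\ref{defN} nor Theorem \ref{T2} is used in the proof of the next theorem.

\begin{Thm}\label{T3}
a) The simple objects of $\A_{d_c}$ are exactly the $L_w$ with $w\in c\cap W^f$.

b) $F(c)=F_{N(c)}$. Thus $H_{d_c}$ contains a maximal reductive subgroup of $Z_\LG(N_{d_c})$.

c) The map $c\mapsto N(c)$ is a bijection from two-sided cells to $\U$, and $a(c)=b(N(c))$.
\end{Thm}

To compare leading terms in $\HH$ and in $J\otimes\Q(v)$, we match $T_w$ with $t_w$.

\begin{Lem}\label{lead}
For $z\in\R_v(\LG)$ we have $\displaystyle ze\sim\sum_c(-v)^{a(c)}\,z\cdot t_{d_c}$.
\end{Lem}

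\begin{proof}
For $\xi\in\HH$ put $\Phi(\xi)=\sum_{d\in\D}(-v)^{a(d)}\,\xi\cdot t_d$. By Fact \ref{cells}(a),(b), we have
$\Phi(C_w)\equiv\sum_dt_wt_d=t_w$. Since $C_w\equiv T_w$, it follows that $\Phi(\xi)\sim\xi$ for all $\xi$.

Let $\pi$ be the coordinate projection onto the span of the $t_w$ with $w\in W^f$. The element $ze$ is a combination of the
$\beta_w$, so its leading term is supported on $W^f$. Hence $ze\sim\pi\Phi(ze)$.

The element $1-e$ lies in the kernel of the character $T_s\mapsto v$ of the finite Hecke algebra. So
$z-ze\in\sum_sC_s\HH$, where $s$ runs over the simple reflections of $W_f$. The right ideal $C_s\HH$ is spanned by the $C_y$ with
$sy<y$, and no such $y$ is in $W^f$. Therefore $\pi\Phi(ze)=\pi\Phi(z)$. By \eqref{supp}, $\pi$ keeps the summands of
$\Phi(z)$ with $d\in W^f$ and kills the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{supp}, any simple object of $\A_{d_c}$ is some $L_w$ with $w\in c\cap W^f$. Conversely, given such a $w$, choose $z$ with
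$ze=\beta_w$. By Lemma \ref{lead}, $t_w$ occurs in $z\cdot t_{d_c}$, which lies in $\R_v(F(c))$ by Lemma \ref{restr}. So
$L_w\in\A_{d_c}$. This proves (a).

For any $z$, Fact \ref{sat} gives $\|ze\|^2=\tau(zz^*e)\sim m(zz^*)$. Evaluate the left side by Lemmas \ref{restr} and
\ref{lead}, and the right side by Proposition \ref{cone}. The result is
\begin{equation}\label{key}
\sum_cv^{2a(c)}\bigl\|\rho_{N(c)}(z)|_{F(c)}\bigr\|^2\ \sim\ \sum_{N\in\U}v^{2b(N)}\|\rho_N(z)\|^2.
\end{equation}
Fix $N\in\U$ and a nonzero $E\in\Rep(\LG)$. Take $z$ as in Lemma \ref{separate}, with $n$ greater than all values of $a$ and $b$.
Then \eqref{key} becomes
\begin{equation}\label{ends}
\sum_{c:\,N(c)=N}v^{2a(c)}\dim\End_{F(c)}(E)\ \sim\ v^{2b(N)}\dim\End_{F_N}(E).
\end{equation}
For $E=k$ this says that exactly one cell $c$ has $N(c)=N$ and $a(c)=b(N)$, and that any other cell $c'$ with $N(c')=N$ has
$a(c')>a(c)$.

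For general $E$, \eqref{ends} now gives $\End_{F(c)}(E)=\End_{F_N}(E)$. Replacing $E$ by $E\oplus k$, we see that $F(c)$ and $F_N$ have
the same invariants in every representation of $\LG$, and therefore in $\OO(\LG)$. Since $F(c)$ is reductive, $\LG/F(c)$ is
affine, so these invariants separate the cosets of $F(c)$. Hence $F(c)=F_N$.

It remains to exclude another cell $c'$ with $N(c')=N$. Choose $z$ with $ze=\beta_{d_{c'}}$, so that the sum in Lemma \ref{lead} is
$\equiv t_{d_{c'}}$. As $F(c)=F_N$, its $c$-component gives $v^{a(c)}\rho_N(z)\equiv0$. But then its $c'$-component
$(-v)^{a(c')}\rho_N(z)|_{F(c')}$ is $\equiv0$ as well, a contradiction. This proves (b) and (c).
\end{proof}

\begin{Cor}
Lusztig's category $A_c^f$, formed by the direct sums of the $L_w$ with $w\in c\cap W^f$ under truncated convolution, is monoidally
equivalent to $\Rep(Z_\LG(N_c)^{\rm red})$, where $Z_\LG(N_c)^{\rm red}$ is the quotient of $Z_\LG(N_c)$ by its unipotent radical.
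\end{Cor}

\begin{proof}
By Theorem \ref{T3}(a), $A_c^f$ is the semisimple part of $\A_{d_c}\cong\Rep(H_{d_c})$. A representation of $H_{d_c}$ is semisimple exactly
when the unipotent radical acts trivially, so $A_c^f\cong\Rep(F(c))$. By Theorems \ref{T3}(b) and \ref{T2},
$F(c)=F_{N_c}\cong Z_\LG(N_c)^{\rm red}$.
\end{proof}

\begin{Rem}
The existence of a bijection as in Theorem \ref{T3}(c) is due to Lusztig \cite{L4}. The proof above obtains it, and the Corollary with
$N(c)$ in place of $N_c$, without the classification of simple modules over the affine Hecke algebra.
\end{Rem}

\end{document}
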